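\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FP}{\mathbb{F}_{p}}
\newcommand{\FPbar}{\bar{\mathbb{F}}_{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\oD}{\mathcal{D}}
\newcommand{\oS}{\mathcal{S}}
\newcommand{\oV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\nonu}{\mathrm{nu}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\newcommand{\einf}{$E_\infty$}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\cCAlg}{cCAlg}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Surj}{Surj}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}[section]
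\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Cochains and $p$-adic Homotopy Type beyond Finite Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p$ and infinite cardinal $\kappa$ there is a commutative
ring $R$ such that singular cochains with coefficients in $R$ embed the
$p$-complete nilpotent spaces with homology of dimension at most $\kappa$
fully faithfully in \einf{} $R$-algebras. There is no finite type
hypothesis, and the cochains carry no topology. We identify the image of
the simply connected spaces. Rationally and integrally, no coefficient
ring gives such an embedding.
\end{abstract}

\maketitle

\section*{Introduction}

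The best algebraic models of homotopy theory recover the maps between
spaces as well as the spaces themselves. Sullivan \cite{sull} found such
a model for rational nilpotent spaces. Mandell \cite{m01} found one for
$p$-complete nilpotent spaces, the \einf{} algebra of cochains with
coefficients in $\FPbar$. In \cite{m06} he combined the two to show that
integral cochains classify nilpotent spaces, although the integral cochain
functor is not full. All three theorems assume finite type, as do the later
cochain models of Yuan \cite{yuan}, Horel \cite{horel}, and Antieau
\cite{ant}. The reason is that cochains are dual to chains, and an infinite
dimensional vector space is not recovered by dualizing twice.

The accepted remedy is to work with coalgebras. Quillen \cite{quil} did
this rationally, Mandell suggested it for \einf{} structures in \cite{m06},
and Bachmann and Burklund \cite{bb} carried it out at a prime. They proved
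that chains with coefficients in $\FPbar$ embed all $p$-complete nilpotent
spaces in \einf{} coalgebras. Their introduction records the expectation
that every approach through cochains must assume some finiteness.

We show that at a prime this expectation fails: the finite type hypothesis
can be removed by changing the coefficient ring. Fix a prime $p$ and an
infinite cardinal $\kappa$. Call a space $Y$ \emph{small} if $H_*(Y;\FP)$
has dimension at most $\kappa$. For every $\kappa$ this includes all
countable complexes, and any given set of spaces consists of small spaces
once $\kappa$ is large enough. Write $\CAlg_R$ for the $\infty$-category of
\einf{} $R$-algebras.

\begin{main}
There is a commutative $\FPbar$-algebra $R$, depending only on $p$ and
$\kappa$, such that
\[
\Map(X,Y)\longrightarrow \Map_{\CAlg_R}(C^*(Y;R),C^*(X;R))
\]
is an equivalence for every space $X$ and every small $p$-complete
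nilpotent space $Y$.
\end{main}

Here $R$ is an ordinary ring. The maps on the right are all maps of
\einf{} algebras, with no continuity condition. The Main Theorem is a
consequence of a statement that needs neither finite type nor nilpotence.
With the same $R$, put
\[
U(Y)=\Map_{\CAlg_R}(C^*(Y;R),R).
\]
Evaluation at points gives a natural map $\eta\colon Y\to U(Y)$.

\begin{theorem}\label{A}
For every small space $Y$, the map $\eta\colon Y\to U(Y)$ is the
Bousfield--Kan $p$-completion $Y\to(\FP)_\infty Y$.
\end{theorem}

Since $C^*(X;R)$ is the limit of the constant diagram $X\to\CAlg_R$ at $R$,
the target in the Main Theorem is $\Map(X,U(Y))$. So Theorem~\ref{A} implies
the Main Theorem. It also treats all primes at once. If $R'$ is the product
of the rings for the various $p$, and $Y$ is small at every prime, then
$\Map_{\CAlg_{R'}}(C^*(Y;R'),R')$ is the finite completion
$\prod_p(\FP)_\infty Y$.

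For simply connected spaces we can say which algebras occur. Write $P^0$
for the power operation of degree zero ($Sq^0$ when $p=2$).

\begin{theorem}\label{B}
An \einf{} $R$-algebra $A$ is equivalent to $C^*(Y;R)$ for a small simply
connected $p$-complete space $Y$ if and only if
\begin{enumerate}
\item the unit $R\to H^0A$ is an isomorphism, and $H^nA=0$ for $n<0$ and
for $n=1$;
\item for each $n\geq2$ there are a set $S_n$ with $|S_n|\leq\kappa$ and an
isomorphism of $R$-modules $H^nA\cong R^{S_n}$ under which $P^0$ raises each
coordinate to the $p$-th power.
\end{enumerate}
\end{theorem}

The $\infty$-category of small simply connected $p$-complete spaces is
therefore contravariantly equivalent to the full subcategory of $\CAlg_R$
defined by these two conditions on cohomology.

It is natural to ask for the same improvement of Sullivan's theorem, or for
an integral embedding. Here the expectation recalled above is correct.

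\begin{theorem}\label{C}
There is no \einf{} ring spectrum $E$ for which the functor $X\mapsto E^X$,
with values in \einf{} $E$-algebras, is fully faithful on simply connected
rational spaces with countable homotopy groups. In particular, no such
functor is fully faithful on countable simply connected complexes.
\end{theorem}

The ring $R$ is large and far from reduced, and it depends on $\kappa$.
If there are arbitrarily large measurable cardinals, some such dependence
is unavoidable. Indeed, let $\lambda>|R|$ be measurable. A nonprincipal
$\lambda$-complete ultrafilter on the discrete space $\lambda$ then gives an
$R$-algebra map $R^\lambda\to R$ that is not evaluation at a point. We do not
know whether it is consistent for one ring to serve for all spaces.

The closest earlier work is \cite{bb}. We take from there the plan of
reducing to Eilenberg--Mac\,Lane spaces of arbitrary $\FP$-vector spaces.
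Proposition~\ref{AS} below is a version, over a base ring and with a
different proof, of their Artin--Schreier square, which in turn comes from
\cite{m01}. The proof of Theorem~\ref{A} does not use their theorems, but
the proof of Theorem~\ref{B} uses their characterization of chain
coalgebras. The main new ingredient is Theorem~\ref{ring}, which produces
rings over which derived duality loses no information. It is a derived form
of Specker's theorem $\Hom(\Z^{\mathbb N},\Z)=\Z^{(\mathbb N)}$
\cite{specker}. The corresponding derived formula is basic to the solid
modules of Clausen and Scholze \cite{cs}, where products are topologized.
We obtain it for modules with no topology.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Outline of the Argument}

In this section we state the intermediate results and deduce
Theorems~\ref{A} and~\ref{B} from them.

We work with $\infty$-categories, so limits, colimits, and tensor products
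of complexes are derived. We write $M^S$ for a product and $M^{(S)}$ for a
direct sum of copies of $M$. The complex $M[-n]$ has $M$ in cohomological
degree $n$, and $k=\FPbar$. The operation $P^0$ acts on the cohomology of
any \einf{} $\FP$-algebra, unital or not. It is the $p$-th power on $H^0$
and the identity on the mod $p$ cohomology of a space \cite{may}. It is
stable, in the sense that it is induced by a natural self-map of the
underlying spectrum; see for example \cite[\S1.1]{bs}.

\begin{defn}
A commutative ring $R$ is \emph{$\kappa$-Specker} if for every free
$R$-module $F$ and every set $S$ with $|S|\leq\kappa$, the map
\[
F^{(S)}\longrightarrow\RHom_R(R^S,F),\qquad
(f_s)\longmapsto\Bigl(a\mapsto\sum_s a_sf_s\Bigr)
\]
is a quasi-isomorphism.
\end{defn}

The following theorem is proved in Section~\ref{secring}.

\begin{thm}\label{ring}
Every nonzero commutative ring $R_0$ has a $\kappa$-Specker commutative
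algebra $R$ that is free as an $R_0$-module and has an augmentation
$R\to R_0$ whose kernel consists of nilpotent elements.
\end{thm}

Outside Section~\ref{secring}, $R$ denotes such an algebra over $R_0=k$, and
$\fm$ is the kernel of the augmentation. The map $x\mapsto x-x^p$ is
bijective on $\fm$, with inverse $x\mapsto\sum_{i\geq0} x^{p^i}$. It is
therefore surjective on $R$, with kernel $\FP$.

For a commutative ring $\Lambda$, let $\oD_\Lambda$ be the full subcategory
of the derived category $D(\Lambda)$ on the complexes
$\bigoplus_{n\geq0}V_n[n]$ with each $V_n$ free of rank at most $\kappa$. It
is closed under tensor products. Let $\cCAlg(\oD_\Lambda)$ be the
$\infty$-category of \einf{} coalgebras in it. If $\Lambda$ is an
$\FP$-algebra and $Y$ is small, then $C_*(Y;\Lambda)$ is such a coalgebra.
The next theorem is proved in Section~\ref{secdual}.

\begin{thm}\label{dual}
The functor $C\mapsto C^*=\RHom_R(C,R)$ from $\cCAlg(\oD_R)^{\op}$ to
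$\CAlg_R$ is fully faithful. Its essential image consists of the algebras $A$
with $H^nA=0$ for $n<0$ and $H^nA\cong R^{S_n}$, $|S_n|\leq\kappa$, for
$n\geq0$. Any such isomorphisms are dual to bases of the homology of the
corresponding coalgebra.
\end{thm}

Say that a map $Y\to\{Y_s\}$ from a space to a tower is a \emph{homology
approximation} if it induces a pro-isomorphism on $H_n(-;\FP)$ for each $n$.
The following two theorems are proved in Sections~\ref{secadd}
and~\ref{secem}, respectively.

\begin{thm}\label{exact}
On small spaces, $U$ preserves the point and the homotopy pullbacks with
simply connected base. If $Y\to\{Y_s\}$ is a homology approximation of small
spaces, then $U(Y)\simeq\lim_sU(Y_s)$.
\end{thm}

\begin{thm}\label{em}
Let $V$ be an $\FP$-vector space of dimension at most $\kappa$ and let
$n\geq2$. Then $\eta\colon K(V,n)\to U(K(V,n))$ is an equivalence.
\end{thm}

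To pass from these spaces to all others we use the Bousfield--Kan tower.
Call a connected space $Z$ \emph{elementary} if it is the limit of a finite
or infinite tower $\{Z_j\}$ of the following kind: $Z_0=*$, each $Z_j$ is the
fiber of a map $Z_{j-1}\to K(V_j,n_j+1)$, each $V_j$ is an $\FP$-vector space
of dimension at most $\kappa$, and $n_j\geq1$, with $n_j\to\infty$ if the
tower is infinite. Then $Z$ and the $Z_j$ are small, and $Z\to\{Z_j\}$ is a
homology approximation.

\begin{prop}\label{tower}
A connected small space $Y$ has a homology approximation $Y\to\{Y_s\}$ by
elementary spaces such that $Y\to\lim_s Y_s$ is the Bousfield--Kan
$p$-completion.
\end{prop}

\begin{proof}
Take the tower $Y_s=(\FP)_sY$. By \cite[III.5--6]{bk} it is a homology
approximation, and the Postnikov tower of each $Y_s$ refines to principal
fibrations whose fibers are Eilenberg--Mac\,Lane spaces of $\FP$-vector
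spaces. It remains to bound the dimensions.

The simplicial set $Y$ has a subcomplex $Y'$ with at most $\kappa$ simplices
whose inclusion is a mod $p$ homology isomorphism. To construct it, start
with cycles representing a basis of the homology, and countably many times
adjoin chains bounding the classes that die in $Y$. Then $Y'_s\simeq Y_s$
\cite[I.5]{bk}. Since $Y'_s$ has at most $\kappa$ simplices, the homotopy
groups of $Y_s$ have at most $\kappa$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By Theorems~\ref{exact} and~\ref{em}, $\eta$ is an equivalence for each stage
of the tower of an elementary space, and hence for the elementary space
itself. For connected small $Y$, Proposition~\ref{tower} now gives
equivalences under $Y$
\[
U(Y)\simeq\lim_sU(Y_s)\simeq\lim_sY_s=(\FP)_\infty Y.
\]

In general let $I=\pi_0Y$, so that $|I|\leq\kappa$. The space $U(I)$ is the
set of $R$-algebra homomorphisms $R^I\to R$. By the Specker property, each
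of these has the form $a\mapsto\sum_ie_ia_i$ for finitely many orthogonal
idempotents $e_i$ with sum $1$. Since $R$ is local, $U(I)=I$. Evaluation at
$i$ is the projection of $R^I$ onto a direct factor. So the fiber of
$U(Y)\to U(I)$ over $i$ is $U$ of the corresponding component. Completion
also commutes with disjoint unions, and the theorem follows.
\end{proof}

Theorem~\ref{B} needs one more result, proved in Section~\ref{secem}. Say
that a coalgebra $C$ in $\oD_\Lambda$ is \emph{split} if each $H_nC$ has a
basis $S_n$ such that $P^0$ acts on $H^n(C^*)=\Lambda^{S_n}$ by the
coordinatewise $p$-th power. The chains of a small space $Y$ are split, by
any basis of $H_n(Y;\FP)$. This follows from the Cartan formula when $Y$ is
a finite complex, and in general by restriction to finite subcomplexes.

\begin{thm}\label{lift}
Let $C$ be a split coalgebra in $\oD_R$, let $C_k=C\otimes_Rk$, and let $Y$
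be a connected small space. Then extension of scalars is an equivalence
\[
\Map_{\cCAlg(\oD_R)}(C,C_*(Y;R))\longrightarrow
\Map_{\cCAlg(\oD_k)}(C_k,C_*(Y;k)).
\]
\end{thm}

We also use the characterization theorem of \cite[\S1]{bb}. It says that a
connective \einf{} $k$-coalgebra with $H_0=k$ and $H_1=0$ is the chain
coalgebra of a simply connected $p$-complete space exactly when its homology
groups are solvable. Solvable means spanned by the elements fixed by the
coalgebra Frobenius, which is the operation dual to $P^0$ \cite[\S3]{bb}.
In particular, split coalgebras have solvable homology.

\begin{proof}[Proof of Theorem~\ref{B}]
The conditions are necessary because chains are split. Conversely, suppose
$A$ satisfies them. Theorem~\ref{dual} gives $A\simeq C^*$ for a split
coalgebra $C$. The algebra map $C^*\to(C_k)^*$ is the surjection
$R^{S_n}\to k^{S_n}$ on cohomology, so $C_k$ is split as well. Hence
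$C_k\simeq C_*(Y;k)$ for a simply connected $p$-complete space $Y$, which
must be small. By Theorem~\ref{lift}, this equivalence lifts to a coalgebra
map $g\colon C\to C_*(Y;R)$.

Write $H_n(g)$ as a matrix with respect to $S_n$ and a basis of
$H_n(Y;\FP)$. The dual map commutes with $P^0$, so every entry satisfies
$x^p=x$ and lies in $\FP$. Thus $H_n(g)$ is extended from an $\FP$-linear
map. That map is bijective because it becomes bijective over $k$. So $g$ is
an equivalence, and $A\simeq C^*(Y;R)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Proof of Theorem~\ref{ring}}\label{secring}

Fix a set $S$ of cardinality $\kappa$. It suffices to verify the Specker
property for this $S$, because the map for a smaller set is a retract of the
map for $S$. The idea is to adjoin a generic sequence $t=(t_s)$ to a ring
$A$, in such a way that, up to a factor $\omega$, every element of $A^S$
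becomes a multiple of $t$. We do this for a whole resolution of $A^S$ at
once.

Let $A$ be a nonzero commutative ring and put $\mu=|A|^\kappa$. Choose a free
resolution $\epsilon\colon P_\bullet\to A^S$ with differential $\partial$ and
with $|P_n|\leq\mu$ for all $n$. Define a free $A$-module
\[
G=A\cdot1\ \oplus\ \bigoplus_{s\in S}At_s\ \oplus\ Au\ \oplus\
\bigoplus_{n\geq0}P_n\ \oplus\ A\omega,
\]
and let $N$ be the sum of all the summands except the first. Give $G$ the
commutative $A$-bilinear product with unit $1$ such that
\[
t_s\cdot z=\epsilon(z)_s\,\omega\quad(z\in P_0),\qquad
u\cdot z=\partial z\quad(z\in P_n,\ n\geq1),
\]
and such that all other products of the displayed summands of $N$ vanish.
Then $N\cdot N$ lies in $A\omega+\partial P_\bullet$. This submodule is
annihilated by $N$, because $\epsilon\partial=0$ and $\partial\partial=0$. So
all triple products of elements of $N$ vanish. It follows that $G$ is an
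associative augmented $A$-algebra with $N^3=0$.

For an $A$-algebra $B$, a $B$-module $F$, and $\phi\in\Ext^n_B(B^S,F)$, let
$\phi|_A\in\Ext^n_A(A^S,F)$ be the class obtained by restricting scalars and
pulling back along $A^S\to B^S$.

\begin{lem}\label{gadget}
Let $F$ be a $G$-module and let $\phi\in\Ext^n_G(G^S,F)$, $n\geq0$. There is
an element $y\in F$ such that $\omega\cdot\phi|_A$ is represented by the
cocycle $P_n\to F$, $z\mapsto zy$.
\end{lem}

\begin{proof}
Let $L$ be the complex of free $G$-modules with $L_i=G$ for $i\geq0$ and with
differential multiplication by $u$. Since $ut_s=0$, the map $L_0\to G^S$ that
sends $1$ to $(t_s)$ defines a chain map $L\to G^S$. The inclusions
$P_i\subset G=L_i$ form an $A$-linear chain map $P_\bullet\to L$. The
composite $P_\bullet\to L\to G^S$ is $\omega\epsilon$, so the pullback of
$\phi$ along it is $\omega\cdot\phi|_A$. The pullback of $\phi$ to $L$ is
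represented by a $G$-linear map $L_n\to F$. Take $y$ to be the image of $1$.
\end{proof}

Now let $A'=\bigotimes_{i\in I}G_i$ be the tensor product over $A$ of copies
of $G$, indexed by a set $I$ of cardinality $\mu^+$. The $A$-module $A'$ is
free on a basis containing $1$. The kernel of the augmentation $A'\to A$
consists of nilpotent elements.

\begin{prop}\label{step}
Let $F$ be a free $A'$-module and let $\phi\in\Ext^n_{A'}((A')^S,F)$. If
$n>0$, then $\phi|_A=0$. If $n=0$, then $\phi|_A$ lies in
$F^{(S)}\subset\Hom_A(A^S,F)$.
\end{prop}

\begin{proof}
Represent $\phi|_A$ by a cocycle $c\colon P_n\to F$, and write
$F=A'\otimes_AF_0$. Each element of $F$ involves only finitely many of the
factors $G_i$, and $c$ takes at most $\mu$ values. So there is an index $i$
such that $c$ takes its values in
\[
F_1=\Bigl(\bigotimes_{j\neq i}G_j\Bigr)\otimes_AF_0 .
\]
Identify $G_i$ with $G$, so that $F=G\otimes_AF_1$. Let
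$\rho\colon F\to F_1\subset F$ be the $A$-linear map that extracts the
coefficient of $\omega$. Then $\rho(\omega x)=x$ for $x\in F_1$. Therefore
$\phi|_A=\rho_*(\omega\cdot\phi|_A)$. By Lemma~\ref{gadget}, applied to
$\phi|_G$, this class is represented by $z\mapsto\rho(zy)$ for some $y\in F$.

If $n>0$ and $z\in P_n$, then $zG\subset P_n\oplus P_{n-1}$, so $\rho(zy)=0$.
If $n=0$, let $y_s\in F_1$ be the coefficient of $t_s$ in $y$. Only finitely
many $y_s$ are nonzero, and $\rho(zy)=\sum_s\epsilon(z)_sy_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ring}]
Starting from $R_0$, put $R_{\alpha+1}=(R_\alpha)'$ and take unions at limit
ordinals. Let $R=R_{\kappa^+}$. For each $\alpha$, the $R_\alpha$-module $R$
is the union of a continuous chain that starts at $R_\alpha$ and has free
successive quotients. So $R$ is free over $R_\alpha$. The augmentations
combine to an augmentation $R\to R_0$ whose kernel consists of nilpotent
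elements.

Let $F$ be a free $R$-module. As $\kappa^+$ has cofinality greater than
$\kappa$, the module $R^S$ is the union of the $R_\alpha^S$ for
$\alpha<\kappa^+$. Hence $R^S=\colim_\alpha R\otimes_{R_\alpha}R_\alpha^S$,
and
\[
\RHom_R(R^S,F)\simeq\lim_{\alpha<\kappa^+}\RHom_{R_\alpha}(R_\alpha^S,F).
\]
Let $Q_\alpha$ be the cofiber of $F^{(S)}\to\RHom_{R_\alpha}(R_\alpha^S,F)$.
Its cohomology lies in degrees $\geq0$. We must show that
$\lim_\alpha Q_\alpha=0$.

Since $F$ is free over $R_{\alpha+1}$, Proposition~\ref{step} shows that
$H^b(Q_{\alpha+1})\to H^b(Q_\alpha)$ is zero for all $b$. These maps induce
isomorphisms on every derived limit, because $\alpha\mapsto\alpha+1$ is
cofinal. Thus $\lim^a_\alpha H^b(Q_\alpha)=0$ for all $a$ and $b$. These
groups form the $E_2$ term of a first quadrant spectral sequence converging
to $H^{a+b}(\lim_\alpha Q_\alpha)$, so the limit vanishes.
\end{proof}

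%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Proof of Theorem~\ref{dual}}\label{secdual}

The dual of a tensor product of infinite sums is not the tensor product of
their duals, even over $R$. The next lemma says that the difference cannot
be detected by maps into $R$.

\begin{lem}\label{multi}
For $r\geq0$ and $C_1,\dots,C_r$ in $\oD_R$, evaluation is an equivalence
\[
C_1\otimes\dots\otimes C_r\longrightarrow
\RHom_R(C_1^*\otimes\dots\otimes C_r^*,R).
\]
\end{lem}

\begin{proof}
First let $C_i=R^{(S_i)}$. By adjunction and induction on $r$, the target is
$\RHom_R(R^{S_1},R^{(S_2\times\dots\times S_r)})$. The Specker property
identifies this with $R^{(S_1\times\dots\times S_r)}$.

In general $C_i=\bigoplus_nV_{i,n}[n]$, and
$C_i^*\simeq\bigoplus_nV_{i,n}^*[-n]$ because the summands lie in different
degrees. So the target is the product over $n_1,\dots,n_r\geq0$ of the
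complexes $(V_{1,n_1}\otimes\dots\otimes V_{r,n_r})[n_1+\dots+n_r]$. There are
finitely many factors in each degree, so this product is the direct sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dual}]
The functor $(-)^*\colon\oD_R^{\op}\to D(R)$ is lax symmetric monoidal, that
is, a map of $\infty$-operads. On spaces of $r$-ary operations it is the map
\[
\Map(C,C_1\otimes\dots\otimes C_r)\longrightarrow
\Map(C_1^*\otimes\dots\otimes C_r^*,C^*)
\simeq\Map\bigl(C,(C_1^*\otimes\dots\otimes C_r^*)^*\bigr),
\]
which is an equivalence by Lemma~\ref{multi}. So $(-)^*$ is an equivalence
onto a full suboperad of $D(R)$. It therefore identifies
$\cCAlg(\oD_R)^{\op}$ with the full subcategory of $\CAlg_R$ on the algebras
whose underlying complex is equivalent to some $C^*$.

Such a complex has cohomology of the stated form. Conversely, let $A$ have
cohomology of that form. The obstructions to lifting $H^n(A)[-n]$ to
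$\tau^{\leq n}A$ lie in the groups $\Ext_R^{n+1-m}(R^{S_n},R^{S_m})$ for
$0\leq m<n$. These are products of groups $\Ext_R^{n+1-m}(R^{S_n},R)$, so
they vanish. Hence $A\simeq\bigoplus_nR^{S_n}[-n]$ as a complex, compatibly
with the given isomorphisms. This is the dual of $\bigoplus_nR^{(S_n)}[n]$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Additive Functors and the Proof of Theorem~\ref{exact}}
\label{secadd}

Limits of coalgebras are hard to compute. We therefore embed $\oD_R^{\op}$ in
a category where the K\"unneth formula holds for cochains and where algebras
have manageable colimits. This category is an elementary substitute for the
solid modules of \cite{cs} and the pro-objects of \cite{bb}.

Let $\Lambda$ be a commutative $\FP$-algebra. Let $\oV$ be the ordinary
category of free $\Lambda$-modules of rank at most $\kappa$. Let
$\oS=\oS_\Lambda$ be the $\infty$-category of functors from $\oV$ to spectra
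that preserve finite products. It is presentable and stable, with pointwise
limits and colimits. The functors $h^V=\Hom_\Lambda(V,-)$ generate it, and
$\map(h^V,M)=M(V)$. Day convolution gives $\oS$ a closed symmetric monoidal
structure for which $h\colon\oV^{\op}\to\oS$ is symmetric monoidal
\cite[\S\S4.8.1--4.8.2]{ha}, \cite[\S C.1.5]{sag}. Thus
$h^V\otimes h^W\simeq h^{V\otimes W}$, and the unit $\one=h^\Lambda$ is the
functor $W\mapsto W$. For a set $S$ we abbreviate $h^{\Lambda^{(S)}}$ to
$h^S$, so that $h^S(W)=W^S$.

The endomorphism ring of $\one$ is $\Lambda$. So there is a symmetric
monoidal functor $C\mapsto C\otimes\one$ from $D(\Lambda)$ to $\oS$, whose
right adjoint is evaluation at $\Lambda$. Put
\[
C^\vee=\iHom(C\otimes\one,\one),\qquad\text{so that}\quad
C^\vee(W)=\RHom_\Lambda(C,W).
\]

\begin{prop}\label{embed}
The functor $C\mapsto C^\vee$ from $\oD_\Lambda^{\op}$ to $\oS$ is symmetric
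monoidal and fully faithful.
\end{prop}

\begin{proof}
It is lax symmetric monoidal by construction. For $C=\bigoplus_nV_n[n]$ we
have $C^\vee\simeq\prod_nh^{V_n}[-n]\simeq\bigoplus_nh^{V_n}[-n]$. The lax
structure maps are therefore sums of shifts of the equivalences
$h^V\otimes h^W\simeq h^{V\otimes W}$. Also
$\map(C^\vee,\one)\simeq\prod_nV_n[n]\simeq C$. Hence
\[
\map(C^\vee,D^\vee)\simeq\RHom_\Lambda(D,\map(C^\vee,\one))
\simeq\RHom_\Lambda(D,C).\qedhere
\]
\end{proof}

For a small space $Y$, the algebra $C_*(Y;\Lambda)^\vee$ is the cotensor
$\one^Y$, whose value at $W$ is $C^*(Y;W)$. For $B$ in $\CAlg(\oS)$ define
\[
T(Y;B)=\Map_{\CAlg(\oS)}(\one^Y,B).
\]
By Proposition~\ref{embed}, for a coalgebra $C$ in $\oD_\Lambda$ we have
\begin{equation}\label{Tcoalg}
T(Y;C^\vee)\simeq\Map_{\cCAlg(\oD_\Lambda)}(C,C_*(Y;\Lambda)).
\end{equation}
When $\Lambda=R$, Theorem~\ref{dual} then gives a natural equivalence
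\begin{equation}\label{UT}
U(Y)\simeq T(Y;\one).
\end{equation}
Theorem~\ref{exact} is thus a special case of the following proposition.

\begin{prop}\label{Texact}
For every $B$, the functor $T(-;B)$ on small spaces preserves the point and
the homotopy pullbacks with simply connected base. It takes homology
approximations to limit diagrams.
\end{prop}

\begin{proof}
The statement about the point is clear. Let $X\to K\leftarrow X'$ be a
diagram of small spaces with $K$ simply connected, and let $Z$ be its
homotopy pullback. By Proposition~\ref{embed}, the bar construction that
computes the pushout $\one^X\otimes_{\one^K}\one^{X'}$ is the simplicial
object $\one^{X\times K^\bullet\times X'}$.

The Eilenberg--Moore theorem \cite{eilmoore,dwyer}, which needs no finiteness
in homology, identifies $C_*(Z;\FP)$ with
$\Tot C_*(X\times K^\bullet\times X';\FP)$. The fiber of
$\Tot_s\to\Tot_{s-1}$ is
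\[
\bigl(C_*X\otimes(\widetilde C_*K)^{\otimes s}\otimes C_*X'\bigr)[-s],
\]
which is $s$-connective. So $C_*(Z;\FP)\to\Tot_s$ has $(s+1)$-connective
fiber. Apply $\Hom_{\FP}(-,W)$ and pass to the colimit over $s$. This shows
that the realization of $C^*(X\times K^\bullet\times X';W)$ is $C^*(Z;W)$.
Hence $\one^Z$ is the pushout.

For a homology approximation, $\colim_sH^n(Y_s;W)\cong H^n(Y;W)$ for every
$W$. So $\one^Y\simeq\colim_s\one^{Y_s}$. Mapping these colimit diagrams into
$B$ gives the proposition.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Proof of Theorems~\ref{em} and~\ref{lift}}\label{secem}

We compute $T(K(V,n);B)$ by transferring the infinite dimension of $V$ to the
coefficients $B$. This reduces us to the one-dimensional case, which Mandell
computed.

Let $|S|\leq\kappa$. Coordinatewise multiplication makes $\Lambda^{(S)}$ a
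nonunital commutative algebra in $\oV$. Hence $h^S$ is a cocommutative
coalgebra without counit in $\oS$. Its comultiplication
$h^S\to h^{S\times S}$ is extension by zero along the diagonal. For a
nonunital \einf{} algebra $B$ in $\oS$, convolution makes $\iHom(h^S,B)$ a
nonunital \einf{} algebra. Its value at $\Lambda$ is a nonunital \einf{}
$\Lambda$-algebra
\[
B_S=B(\Lambda^{(S)}).
\]
The coordinate projections $\Lambda^{(S)}\to\Lambda$ induce algebra maps
$B_S\to B(\Lambda)$. For $B=\one$, the algebra $B_S$ is the discrete algebra
$\Lambda^{(S)}$.

The functor $\iHom(h^S,-)$ on $\CAlg^{\nonu}(\oS)$ is accessible and
preserves limits. It therefore has a left adjoint $\Phi_S$, a form of the
Sweedler product. The unit of the adjunction gives a map
$v\colon h^S\otimes A\to\Phi_SA$. Choose a linear order on $S$, and let
$[S]^r\subset S^r$ be the set of strictly increasing $r$-tuples. Extension by
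zero, $v^{\otimes r}$, and multiplication define maps
\[
h^{[S]^r}\otimes A^{\otimes r}\longrightarrow
h^{S^r}\otimes A^{\otimes r}\simeq(h^S\otimes A)^{\otimes r}
\longrightarrow(\Phi_SA)^{\otimes r}\longrightarrow\Phi_SA .
\]

\begin{lem}\label{formula}
For every nonunital \einf{} algebra $A$ in $\oS$, the resulting map
\[
\theta\colon\bigoplus_{r\geq1}h^{[S]^r}\otimes A^{\otimes r}
\longrightarrow\Phi_SA
\]
is an equivalence in $\oS$.
\end{lem}

\begin{proof}
Both sides preserve sifted colimits in $A$. So we may assume that $A$ is a
free algebra $\Sym^+M=\bigoplus_{j\geq1}\Sym^jM$, where
$\Sym^jM=(M^{\otimes j})_{h\Sigma_j}$. By adjunction,
\[
\Phi_SA\simeq\Sym^+(h^S\otimes M)
=\bigoplus_{j\geq1}(h^{S^j}\otimes M^{\otimes j})_{h\Sigma_j}.
\]
The unit is an algebra map into a convolution algebra. So on
$h^S\otimes\Sym^jM$ the map $v$ is induced by the iterated comultiplication,
which is extension by zero along the diagonal $S\to S^j$.

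Sorting a $j$-tuple by its set of entries gives a decomposition of
$\Sigma_j$-sets
\[
S^j=\coprod_{r=1}^j\ [S]^r\times\Surj(j,r),\qquad
\Surj(j,r)=\coprod_{\substack{j_1+\dots+j_r=j\\ j_i\geq1}}
\Sigma_j/(\Sigma_{j_1}\times\dots\times\Sigma_{j_r}).
\]
It splits the $j$-th summand of $\Phi_SA$ as the finite sum of the objects
\[
h^{[S]^r}\otimes\Sym^{j_1}M\otimes\dots\otimes\Sym^{j_r}M.
\]
By the description of $v$, the map $\theta$ is the sum of the inclusions of
these objects.
\end{proof}

\begin{prop}\label{AS}
Let $V=\FP^{(S)}$ with $|S|\leq\kappa$, and let $n\geq2$. There is an
equivalence, natural in $B\in\CAlg(\oS)$,
\[
T(K(V,n);B)\simeq\Omega^\infty\bigl(\fib(1-P^0\colon B_S\to B_S)[n]\bigr).
\]
Its composite with the $s$-th coordinate map to $\Omega^\infty(B(\Lambda)[n])$
is evaluation on the $s$-th coordinate of the fundamental class.
\end{prop}

\begin{proof}
Put $K=K(\FP,n)$ and $A_0=\widetilde C^*(K;\FP)$. For a pointed space $Z$,
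let $\bar\one^Z$ be the augmentation ideal of $\one^Z$. Since $K$ has finite
type, the nonunital algebra $A=\bar\one^K$ is $A_0\otimes_{\FP}\one$.

For a finite subset $I\subset S$, the algebra $\iHom(h^I,B)$ is the product
of $I$ copies of $B$. So $\Phi_IA$ is the coproduct of $I$ copies of $A$,
which is $\bar\one^{K^I}$ by Proposition~\ref{embed}. For $I\subset I'$, the
inclusion $\Lambda^{(I)}\to\Lambda^{(I')}$ induces the map
$\Phi_{I'}A\to\Phi_IA$ that kills the additional copies of $A$. This is
restriction along $K^I\to K^{I'}$. As $K(V,n)=\colim_IK^I$, we obtain a map
of algebras
\[
\Phi_SA\longrightarrow\lim_I\Phi_IA\simeq\bar\one^{K(V,n)}.
\]

We claim that this map is an equivalence. Evaluate at $W$ and take $H^m$. The
maps $\theta$ are compatible with restriction from $S$ to $I$. So by
Lemma~\ref{formula} we obtain the restriction map
\begin{multline*}
\bigoplus_{r\geq1}W^{[S]^r}\otimes_{\FP}H^m(A_0^{\otimes r})
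\longrightarrow
\lim_I\bigoplus_{r\geq1}W^{[I]^r}\otimes_{\FP}H^m(A_0^{\otimes r})\\
=\lim_I\widetilde H^m(K^I;W)=\widetilde H^m(K(V,n);W).
\end{multline*}
The spaces $H^m(A_0^{\otimes r})$ are finite dimensional, and they vanish for
$r>m$. The map is therefore bijective, which proves the claim.

The algebra $\one^{K(V,n)}$ is obtained from $\bar\one^{K(V,n)}$ by adjoining
a unit. The claim and the adjunctions now give
\[
T(K(V,n);B)\simeq\Map_{\CAlg^{\nonu}(\oS)}(A,\iHom(h^S,B))
\simeq\Map_{\CAlg^{\nonu}_{\FP}}(A_0,B_S).
\]
Mandell's theorem \cite[6.2]{m01} states that $C^*(K;\FP)$ is the pushout of
\einf{} $\FP$-algebras
\[
\FP\longleftarrow\Sym(x)\xrightarrow{\ x\,\mapsto\,x-P^0x\ }\Sym(x).
\]
Here $\Sym(x)$ is free on a class of degree $n$, the left map sends $x$ to
zero, and the generator on the right maps to the fundamental class. Passing
to augmentation ideals and mapping into $B_S$ gives the stated fiber.

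Finally, the $s$-th coordinate map $B_S\to B(\Lambda)$ corresponds to the map
$A=\Phi_{\{s\}}A\to\Phi_SA$. Under the claim, this is pullback along the
$s$-th projection $K(V,n)\to K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{em}]
Take $\Lambda=R$ and $B=\one$, and use \eqref{UT}. On the discrete algebra
$B_S=R^{(S)}$, the map $1-P^0$ is $x\mapsto x-x^p$. It is surjective with
kernel $\FP^{(S)}=V$. By Proposition~\ref{AS}, $U(K(V,n))$ is an
Eilenberg--Mac\,Lane space with $\pi_n=V$. The last statement of that
proposition shows that $\eta$ induces the identity on $\pi_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lift}]
Extension of scalars on free modules extends to a symmetric monoidal,
colimit preserving functor $\oS_R\to\oS_k$. Its right adjoint sends $M$ to
$W\mapsto M(W\otimes_Rk)$. For $D$ in $\oD_R$, the functor carries $D^\vee$ to
$(D\otimes_Rk)^\vee$, as the decomposition in the proof of
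Proposition~\ref{embed} shows.

Let $B=C^\vee$. Let $B'$ be the image of $(C_k)^\vee$ under the right adjoint,
so that $B'(W)=\RHom_R(C,W\otimes_Rk)$. By \eqref{Tcoalg} and adjunction, the
map in the theorem is the map
\[
T(Y;B)\longrightarrow T(Y;B')
\]
induced by the unit $B\to B'$. By Propositions~\ref{tower} and~\ref{Texact},
it suffices to treat $Y=K(\FP^{(S)},n)$ with $n\geq2$.

Let $S_m$ be a basis of $H_mC$ as in the definition of a split coalgebra. The
map $H^m(B_S)\to H^m(B'_S)$ is the surjection
\[
(R^{(S)})^{S_m}\longrightarrow(k^{(S)})^{S_m},
\]
whose kernel is $(\fm^{(S)})^{S_m}$. The algebra maps $B_S\to B(R)=C^*$ given
by the coordinates of $S$ are jointly injective on cohomology. Hence $P^0$
acts on $H^m(B_S)$ by the coordinatewise $p$-th power. It follows that
$1-P^0$ is bijective on the kernel. So $B_S\to B'_S$ induces an equivalence
on the fibers of $1-P^0$, and Proposition~\ref{AS} completes the proof.
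\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Proof of Theorem~\ref{C}}

In characteristic $p$, the equation $P^0x=x$ cuts the large ring $R$ down to
$\FP$. Rationally there is no such equation, because the cochains of a
suspension have trivial multiplication. We turn this observation into a
proof.

Let $E$ be an \einf{} ring spectrum. Let $J=F(H\Q,E)$, the $E$-module of maps
from $H\Q$ to $E$. Its underlying spectrum is rational. For a pointed space
$Y$, write $\bar E^Y$ for the nonunital algebra of reduced cochains.

\begin{lem}\label{trivial}
Let $Y=\bigvee_IS^n_\Q$ with $n\geq2$. Then $\bar E^Y$ is the $E$-module
$J^I[-n]$ with the square zero multiplication.
\end{lem}

\begin{proof}
The underlying module is as stated. Write $Y=\Sigma Y'$, where $Y'$ is a
wedge of rational $(n-1)$-spheres. The nonunital algebra $N=\bar E^{Y'}$ is
rational, and
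\[
\bar E^Y\simeq N\otimes_\Q\widetilde C^*(S^1;\Q).
\]
In characteristic zero we may use strictly commutative differential graded
models. Then $\widetilde C^*(S^1;\Q)$ is represented by $\Q[-1]$ with zero
product, so the tensor product also has zero product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Suppose the functor is fully faithful on the stated class, which contains the
point. Then pointed mapping spaces in this class agree with the mapping
spaces of the nonunital algebras $\bar E^Y$. Giving a module the square zero
multiplication is a section of the forgetful functor. So for countable $I$,
Lemma~\ref{trivial} shows that
\begin{equation}\label{retract}
\Map_E(J^I[-n],J[-2])\quad\text{is a retract of}\quad
\Map_*\Bigl(S^2_\Q,\bigvee_IS^n_\Q\Bigr)
\end{equation}
as a pointed space. Also $J\neq0$, since otherwise $E^{S^2_\Q}\simeq E$.

Take $I$ to be a point and $n$ odd. For $i\geq1$, \eqref{retract} exhibits
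$\pi_{i-n+2}\End_E(J)$ as a direct summand of $\pi_{i+2}(S^n)\otimes\Q$. This
group is $\Q$ for $i=n-2$ and zero otherwise. Letting $n$ grow, we find that
the ring spectrum $\End_E(J)$ is $H\Q$.

The $E$-module structure of $J$ is restricted from its
$\End_E(J)$-module structure. So $J$, and hence $J^{\mathbb N}$, is obtained
from an $H\Q$-module by restriction along a map of associative ring spectra
$E\to H\Q$. The composite
\[
\Map_{H\Q}(J^{\mathbb N},J)\longrightarrow\Map_E(J^{\mathbb N},J)
\longrightarrow\Map_{\mathrm{Sp}}(J^{\mathbb N},J)
\]
is an equivalence. Therefore $\pi_0\Map_E(J^{\mathbb N},J)$ contains the group
of graded $\Q$-linear maps $(\pi_*J)^{\mathbb N}\to\pi_*J$, which is
uncountable. But by \eqref{retract} with $I=\mathbb N$ and $n=2$, it is a
retract of the countable set $\Q^{(\mathbb N)}$. This is a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
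\end{document}
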